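# A short proof of the $L^p$ bounds for wave operators with a threshold eigenvalue in dimensions $n>4m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(-\Delta)^m+V$ on $\mathbb R^n$, $n>4m$, have an eigenvalue at zero. Erdoğan, Green and LaMaster proved that the low energy part of the wave operator is bounded on $L^p$ for $1\le p<n/(2m)$. We give a short proof that uses one free kernel estimate, one algebraic identity, a Neumann series and interpolation. The perturbed resolvent is never differentiated. The proof also lowers the required decay exponent of $V$ from $n+4$ ($n$ odd) or $n+3$ ($n$ even) to $n$.

## 1. Introduction

Throughout, $m\ge1$ and $n>4m$ are integers, $H_0=(-\Delta)^m$ and $H=H_0+V$, where $V$ is real and $|V(x)|\lesssim\langle x\rangle^{-\beta}$. Write $\mathcal R_0^\pm(\mu)=(H_0-\mu\mp i0)^{-1}$ and $\mathcal R_V^+(\mu)=(H-\mu-i0)^{-1}$.

The stationary formula for the wave operator splits into finitely many Born terms, a high energy remainder, and the low energy remainder

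$$
W_{low,k}u=\frac1{2\pi i}\int_0^\infty\chi(\mu)\,(\mathcal R_0^+(\mu)V)^k\,\mathcal R_V^+(\mu)\,(V\mathcal R_0^+(\mu))^k\,V\,[\mathcal R_0^+(\mu)-\mathcal R_0^-(\mu)]u\,d\mu .
$$

Here $\chi$ is a smooth cutoff to a small neighbourhood of zero. This is the only part affected by a zero eigenvalue.

### Known results

Suppose that zero is an eigenvalue. For $m=1$, Yajima [Y06] and Finco–Yajima [FY] proved that the wave operators are bounded on $L^p$ for $n/(n-2)<p<n/2$. Yajima [Y16] and Goldberg–Green [GG] extended the range to $1\le p<n/2$.

For general $m$, Erdoğan, Green and LaMaster [EGL1, Theorem 1.1] proved that $W_{low,k}$ is bounded for $1\le p<n/(2m)$. They assume that $H$ has no positive eigenvalues, that $k$ is sufficiently large, and that $\beta>n_\star$, where $n_\star=n+4$ for odd $n$ and $n_\star=n+3$ for even $n$. Theirs is the simplest earlier proof that I know.

Their sequel [EGL2] treats lower dimensions and eigenfunctions with vanishing moments. When $n>4m$ it requires $\beta>n_\star+2$. For $m=1$ and $\beta>n+4$, Cheng, Miao and Yao [CMY] determined the exact low energy range of $p$. Dimensions $n\le4m$ are also treated in [CSWY].

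### What is new

**Theorem 1.** *Let $\beta>n$, and assume that $H$ has no positive eigenvalues. Zero may be an eigenvalue. There is $\mu_0>0$ such that, for every $\chi\in C_c^\infty(-\mu_0,\mu_0)$ and every integer $k\ge0$, the operator $W_{low,k}$ extends to a bounded operator on $L^p(\mathbb R^n)$ for all $1\le p<n/(2m)$.*

This contains [EGL1, Theorem 1.1], with less decay and no restriction on $k$. The main contribution is the proof.

The arguments in [EGL1, EGL2, CMY] expand the inverse of a Birman–Schwinger operator and control the absolute values of the kernels of $\lceil n/2\rceil+1$ of its derivatives. In [EGL1] this takes resolvent series in odd and even dimensions, the Jensen–Nenciu inversion scheme, and pointwise bounds for iterated resolvents. The kernel of $W_{low,k}$ is then estimated in four spatial regions.

We use none of these steps. On each shell $|\xi|\sim h$ we solve the Lippmann–Schwinger equation by a Neumann series in an algebra of Fourier multipliers. For the corresponding piece $W_h$ of $W_{low,k}$ this gives

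$$
\|W_h\|_{\infty\to\infty}\lesssim h^{-2m},\qquad
\|W_h\|_{q\to q}\lesssim h^{n-4m}\quad\Big(1\le q<\frac n{n-2m}\Big).
\tag{1}
$$

Interpolating and summing over dyadic $h$ proves the theorem.

Several ideas are borrowed. Wiener algebras were applied to wave operators in $\mathbb R^3$, with zero energy regular, by Beceanu [B] and Beceanu–Schlag [BS]. Yajima [Y22] and Galtbayar–Yajima [GY] write wave operators as superpositions of translates of one operator composed with multipliers. The positivity used in Lemma 3 is the classical reason why the threshold pole is simple [J]. The factor $1+\lambda^{-2m}P$ in (7) is of the kind used in Gohberg–Sigal factorization [GS].

## 2. Standard tools

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\langle f,g\rangle=\int f\bar g$ and $e_\xi(x)=e^{ix\cdot\xi}$. Convolution operators are identified with their kernels. Put

$$
\nu=\frac{n-1}2,\qquad w(x)=1+|x|^{2m-n}.
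$$

Since $V\in L^1\cap L^\infty$, the function $w*|V|$ is bounded.

Besides textbook functional analysis, we use three classical facts.

**(F1) Kernels of symbols** [S, Ch. VI, §4]. Let $0<s<n$, and let $\sigma$ be a symbol of order $-s$, meaning $|\partial^\alpha\sigma(\xi)|\lesssim\langle\xi\rangle^{-s-|\alpha|}$ for all $\alpha$. Then $\check\sigma$ is an integrable function, and $|\partial^\alpha\check\sigma(x)|\lesssim|x|^{s-n-|\alpha|}\langle x\rangle^{-N}$ for $x\ne0$ and all $\alpha,N$.

**(F2) Bessel asymptotics** [W, Ch. VII]. With $r=|x|$,

$$
(-\Delta-1-i0)^{-1}(x)=e^{ir}b_0(r)\quad(r\ge1),\qquad
\int_{S^{n-1}}e^{ix\cdot\omega}\,d\omega=\sum_\pm e^{\pm ir}b_\pm(r)\quad(r>0).
$$

On these ranges, $|(r\partial_r)^jb_0|$ and $|(r\partial_r)^jb_\pm|$ are $O(\langle r\rangle^{-\nu})$ for every $j$.

**(F3) Limiting absorption** [A]. Under the hypotheses of Theorem 1, for $\mu>0$ and $s>1/2$, the boundary values $\mathcal R_0^\pm(\mu)$ and $\mathcal R_V^+(\mu)$ exist as norm limits of operators $\langle x\rangle^{-s}L^2\to\langle x\rangle^sL^2$.

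Fact (F3) serves only to define $W_{low,k}$ and to rewrite it as (9). The estimates in the proof of Theorem 1 use only that $V$ is real and lies in $L^1\cap L^\infty$.

### The Wiener algebra of a shell

Let $\Omega_h=\{h/2\le|\xi|\le2h\}$. Let $A_h$ be the space of restrictions to $\Omega_h$ of Fourier transforms of integrable functions, with norm

$$
\|a\|_{A_h}=\inf\{\|f\|_1:\ \hat f=a\text{ on }\Omega_h\}.
$$

It is a quotient of the convolution algebra $L^1$, hence a Banach algebra. The following properties are immediate.

* **(A1)** We have $\sup|a|\le\|a\|_{A_h}$. If $u\in L^1$ and $\operatorname{supp}\hat u\subset\Omega_h$, then $\|a(D)u\|_q\le\|a\|_{A_h}\|u\|_q$ for $1\le q\le\infty$.
* **(A2)** We have $\|a\|_{A_h}=\|a(h\,\cdot)\|_{A_1}$, and $\|a\|_{A_1}\lesssim\|a\|_{C^{n+1}(1/4\le|\xi|\le4)}$ for smooth $a$. In particular $\||\xi|^s\|_{A_h}=C_sh^s$.
* **(A3)** The map $x\mapsto e^{ix\cdot\xi}$ is continuous into $A_h$, and $\|e^{ix\cdot\xi}\|_{A_h}$ is independent of $x$ and $h$.

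Implicit constants never depend on $h$.

## 3. The free resolvent on one shell

Let $R_\lambda=\mathcal R_0^+(\lambda^{2m})$. Let $G_0=c_0|x|^{2m-n}$ and $G_1=c_1|x|^{4m-n}$ be the Riesz kernels with Fourier transforms $|\xi|^{-2m}$ and $|\xi|^{-4m}$. Define $E_\lambda$ by

$$
R_\lambda=G_0+\lambda^{2m}G_1+E_\lambda .
$$

By homogeneity,

$$
R_{h\lambda}(x)=h^{n-2m}R_\lambda(hx),\qquad E_{h\lambda}(x)=h^{n-2m}E_\lambda(hx).
\tag{2}
$$

Put $\gamma=4m+\frac12$, so that $\gamma<\min(n,6m)$. For $|\xi|>1$ we have $\hat E_1=|\xi|^{-4m}(|\xi|^{2m}-1)^{-1}$. Thus $\hat E_1$ is a symbol of order $-\gamma$ plus a compactly supported distribution. The latter has a smooth inverse Fourier transform, so (F1) gives

$$
|\partial^\alpha E_1(x)|\lesssim|x|^{\gamma-n-|\alpha|},\qquad0<|x|\le4.
\tag{3}
$$

Next, with $r=|x|>0$,

$$
R_1(x)=e^{ir}b(r),\qquad|(r\partial_r)^jb(r)|\lesssim w(x)\langle x\rangle^{-\nu}\quad\text{for every }j.
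\tag{4}
$$

For $r\le1$ this follows from (3) and $R_1=G_0+G_1+E_1$. For $r\ge1$, write

$$
\frac1{t^m-1-i0}=\frac1{m(t-1-i0)}+Q(t),\qquad t=|\xi|^2 .
$$

The rational function $Q$ has no pole in $[0,\infty)$ and is $O(1/t)$ at infinity. Apply (F2) to the first term and (F1) to $Q(|\xi|^2)$.

**Lemma 2.** *Let $0<h\le1$.*

*(a) For $x\ne0$, as functions of $\xi$,*

$$
\|R_{|\xi|}(x)\|_{A_h}\lesssim w(x),\qquad\|E_{|\xi|}(x)\|_{A_h}\lesssim h^{2m+1/2}\,w(x).
$$

*(b) Define $Kf(x)=(2\pi)^{-n}\int R_{|\xi|}(x)\hat f(\xi)\,d\xi$. If $f\in L^1$ and $\operatorname{supp}\hat f\subset\Omega_h$, then*

$$
\|Kf\|_q\lesssim h^{n-2m}\|f\|_q,\qquad1\le q<\frac n{n-2m}.
$$

*Proof.* First let $h=1$. Take $\psi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, and set

$$
\kappa(x,y)=(2\pi)^{-n}\int\psi(|\xi|)R_{|\xi|}(x)e^{iy\cdot\xi}\,d\xi .
$$

This function is even in $y$. Hence $Kf(x)=\int\kappa(x,y)f(y)\,dy$, and $\|R_{|\xi|}(x)\|_{A_1}\le\int|\kappa(x,y)|\,dy$. By polar coordinates, (2), (4) and (F2),

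$$
\kappa(x,y)=(2\pi)^{-n}\sum_\pm\int e^{i\lambda(|x|\pm|y|)}\,\psi(\lambda)\lambda^{2n-2m-1}\,b(\lambda|x|)\,b_\pm(\lambda|y|)\,d\lambda .
$$

The amplitude and all its $\lambda$-derivatives are $O(w(x)\langle x\rangle^{-\nu}\langle y\rangle^{-\nu})$. Integrating by parts $n+1$ times gains the factor $\langle|x|-|y|\rangle^{-n-1}$. Since $1+|x|+|y|\lesssim\min(\langle x\rangle,\langle y\rangle)\,\langle|x|-|y|\rangle$, we obtain

$$
|\kappa(x,y)|\lesssim w(x)\rho(x,y),\qquad\rho(x,y)=(1+|x|+|y|)^{1-n}\langle|x|-|y|\rangle^{-2}.
\tag{5}
$$

The kernel $\rho$ is symmetric and bounded, and polar coordinates give $\int\rho(x,y)\,dy\lesssim1$. This proves the bound for $R_{|\xi|}$. By Schur's test and Hölder's inequality, $\rho$ maps $L^q$ into $L^q\cap L^\infty$. Since $w\in L^\infty+L^q$ for $q<n/(n-2m)$, part (b) follows.

We also have

$$
\|E_{|\xi|}(x)\|_{A_1}\lesssim1+|x|^{\gamma-n}.
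$$

For $|x|\le1$ this follows from (2), (3) and (A2). For $|x|\ge1$, each of $R_{|\xi|}(x)$, $G_0(x)$ and $|\xi|^{2m}G_1(x)$ is $O(1)$ in $A_1$.

For general $h$, rescale using (2) and (A2). Part (b) follows from $K[f(h\,\cdot)](x)=h^{n-2m}(Kf)(hx)$. Part (a) follows from

$$
h^{n-2m}w(hx)\le w(x),\qquad h^{n-2m}\big(1+|hx|^{\gamma-n}\big)\lesssim h^{2m+1/2}w(x).\qquad\square
$$

## 4. Removing the pole

Let $\mathcal K$ be the space of operators on $L^\infty$ of the form

$$
Tf(x)=\int t_x(y)f(y)\,dy,
$$

where $x\mapsto t_x\in L^1$ is continuous and tends to zero at infinity. Such an operator maps into $C_0$ and is compact, by Arzelà–Ascoli. It is the transpose of the operator $g\mapsto\int g(x)t_x\,dx$ on $L^1$. If $T\in\mathcal K$ and $B$ is the transpose of a bounded operator $B'$ on $L^1$, then $TB\in\mathcal K$, with kernel $B't_x$.

Both $G_0V$ and $G_1V$ belong to $\mathcal K$. With $G_j$ replaced by $\min(G_j,M)$, this follows from dominated convergence. The replacement changes $t_x$ by at most $\|V\|_\infty\|(G_j-M)_+\|_1$ in $L^1$, and this tends to zero as $M\to\infty$.

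By Plancherel's theorem, for $j=0,1$ and $0\ne g\in L^1\cap L^\infty$,

$$
\langle G_jg,g\rangle=(2\pi)^{-n}\int|\xi|^{-2m(j+1)}|\hat g(\xi)|^2\,d\xi>0.
\tag{6}
$$

**Lemma 3.** *There is a projection $P\in\mathcal K$ such that $P(1+G_0V)=0$ and*

$$
L=1+G_0V+PG_1V
$$

*is invertible on $L^\infty$. Moreover $1-L^{-1}\in\mathcal K$.*

*Proof.* The space $\mathcal N=\ker(1+G_0V)\subset C_0$ is finite dimensional. If $0\ne\phi\in\mathcal N$, then $V\phi\ne0$, so $-\langle\phi,V\phi\rangle=\langle G_0V\phi,V\phi\rangle>0$. Choose a basis $(\phi_j)$ of $\mathcal N$ that is orthonormal for the inner product $-\langle\phi,V\phi'\rangle$, and put

$$
Pf=-\sum_j\langle f,V\phi_j\rangle\phi_j .
$$

Then $P\in\mathcal K$ is a projection onto $\mathcal N$. We have $P(1+G_0V)=0$, because

$$
\langle(1+G_0V)f,V\phi_j\rangle=\langle Vf,(1+G_0V)\phi_j\rangle=0 .
$$

Suppose $Lf=0$. Applying $P$ gives $PG_1Vf=0$, and hence $f\in\mathcal N$. These two facts give $\langle G_1Vf,Vf\rangle=0$. By (6), $Vf=0$, so $f=-G_0Vf=0$. Since $L-1\in\mathcal K$ is compact, $L$ is invertible.

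Finally, $L$ is the transpose of an operator on $L^1$, which must also be invertible. Thus $L^{-1}$ is a transpose, and $1-L^{-1}=(L-1)L^{-1}\in\mathcal K$. $\square$

Multiplying out and using $P(1+G_0V)=0$ gives the key identity

$$
(1+\lambda^{-2m}P)(1+R_\lambda V)=L+S_\lambda,\qquad
S_\lambda=\lambda^{2m}G_1V+(1+\lambda^{-2m}P)E_\lambda V.
\tag{7}
$$

Let $X_h=C_b(\mathbb R^n;A_h)$. This is a Banach space of functions $F(x,\xi)$ on $\mathbb R^n\times\Omega_h$, with norm

$$
\|F\|_{X_h}=\sup_x\|F(x,\cdot)\|_{A_h}.
$$

A family $B=(B_\lambda)$ of operators in the variable $x$ acts on such functions by $(BF)(\cdot,\xi)=B_{|\xi|}F(\cdot,\xi)$.

**Lemma 4.** *There is $h_0\in(0,1]$ such that $1+R_\lambda V$ is invertible on $L^\infty$ for $0<\lambda\le2h_0$. For $h\le h_0$, the function $\Psi(\cdot,\xi)=(1+R_{|\xi|}V)^{-1}e_\xi$ lies in $X_h$, and*

$$
\|\Psi\|_{X_h}\lesssim h^{-2m},\qquad\|RV\|_{X_h\to X_h}\lesssim1 .
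$$

*Proof.* We read all integrals in the space variable as Bochner integrals in $A_h$. By (A1), they commute with evaluation at $\xi$.

An operator in $\mathcal K$ acts on $X_h$ with norm at most $\sup_x\|t_x\|_1$. So $P$, $G_1V$ and $L^{-1}$ are bounded on $X_h$, uniformly in $h$.

The $A_h$-valued kernels $R_{|\xi|}(x)$ and $E_{|\xi|}(x)$ are continuous for $x\ne0$ by (A2), and lie in $L^1+L^\infty$ by Lemma 2(a). For $F\in X_h$, their convolutions with $VF\in L^1\cap L^\infty$ are therefore continuous. Since $A_h$ is a Banach algebra and $w*|V|$ is bounded, Lemma 2(a) gives

$$
\|RV\|_{X_h\to X_h}\lesssim1,\qquad\|EV\|_{X_h\to X_h}\lesssim h^{2m+1/2}.
$$

As $\||\xi|^{\pm2m}\|_{A_h}\lesssim h^{\pm2m}$, it follows that $\|L^{-1}S\|_{X_h\to X_h}\lesssim h^{1/2}$. By (A1), the same kernel bounds give $\|L^{-1}S_\lambda\|_{\infty\to\infty}\lesssim h^{1/2}$ for $h/2\le\lambda\le2h$. Choose $h_0$ so that both norms are at most $\frac12$ for $h\le h_0$.

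The operator $1+\lambda^{-2m}P$ is invertible because $P$ is a projection. By (7), $1+R_\lambda V$ is invertible, and

$$
\Psi=\sum_{j=0}^\infty(-L^{-1}S)^jL^{-1}\big(1+|\xi|^{-2m}P\big)\Psi_0,\qquad\Psi_0(x,\xi)=e^{ix\cdot\xi}.
\tag{8}
$$

By (A3), $\|\Psi_0\|_{X_h}\lesssim1$. So the series converges in $X_h$, and its sum has norm $O(h^{-2m})$. $\square$

## 5. Proof of Theorem 1

Let $\mu_0=(h_0/2)^{2m}$ and $F=(RV)^{2k}\Psi$. By Lemma 4,

$$
\|F\|_{X_h}+\|RVF\|_{X_h}\lesssim h^{-2m},\qquad h\le h_0 .
$$

**The formula.** By (F3) with $s=\beta/2$, the resolvent identity $\mathcal R_V^+(\lambda^{2m})V(1+R_\lambda V)=R_\lambda V$ holds on $\langle x\rangle^{\beta/2}L^2\supset L^\infty$. With $\lambda=|\xi|$, apply it to $(R_\lambda V)^k\Psi(\cdot,\xi)$ and then apply $(R_\lambda V)^k$. This gives

$$
(R_\lambda V)^k\,\mathcal R_V^+(\lambda^{2m})\,(VR_\lambda)^k\,Ve_\xi=(R_\lambda V)^{2k+1}\Psi(\cdot,\xi)=(RVF)(\cdot,\xi).
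$$

For Schwartz $u$ and $\mu=\lambda^{2m}$, Stone's formula for $H_0$ reads

$$
\frac1{2\pi i}[\mathcal R_0^+(\mu)-\mathcal R_0^-(\mu)]u\,d\mu=(2\pi)^{-n}\Big(\int_{S^{n-1}}e_{\lambda\omega}\,\hat u(\lambda\omega)\,d\omega\Big)\lambda^{n-1}\,d\lambda .
$$

The integral over the sphere converges in $\langle x\rangle^{\beta/2}L^2$, so the operators may be moved inside it. Therefore

$$
W_{low,k}u(x)=(2\pi)^{-n}\int(RVF)(x,\xi)\,\chi(|\xi|^{2m})\,\hat u(\xi)\,d\xi .
\tag{9}
$$

This converges absolutely, because $|(RVF)(x,\xi)|\lesssim|\xi|^{-2m}$.

Choose a smooth $\varphi$ supported in $\Omega_1$ with $\sum_{h\in2^{\mathbb Z}}\varphi(\xi/h)=1$ for $\xi\ne0$. For $u\in L^1\cap L^\infty$, put

$$
u_h=\varphi(D/h)\chi(H_0)u,\qquad W_hu(x)=(2\pi)^{-n}\int(RVF)(x,\xi)\,\hat u_h(\xi)\,d\xi .
$$

Young's inequality gives $\|u_h\|_q\lesssim\|u\|_q$ for $1\le q\le\infty$. For Schwartz $u$, (9) gives $W_{low,k}u=\sum W_hu$ pointwise, where the sum is over dyadic $h\le h_0$.

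**The $L^\infty$ bound.** For fixed $x$ we have $W_hu(x)=(a(D)u_h)(0)$, where $a=(RVF)(x,\cdot)$. By (A1),

$$
\|W_hu\|_\infty\lesssim h^{-2m}\|u\|_\infty .
$$

**The $L^q$ bound.** Write out the convolution in $RVF$. Fubini's theorem gives

$$
W_hu(x)=\int V(z)\,K\big[F(z,D)u_h\big](x-z)\,dz ,
$$

where $F(z,D)$ is the Fourier multiplier with symbol $F(z,\cdot)$. For $1\le q<n/(n-2m)$, Minkowski's inequality, Lemma 2(b) and (A1) give

$$
\|W_hu\|_q\lesssim\|V\|_1\,h^{n-2m}\,\|F\|_{X_h}\|u_h\|_q\lesssim h^{n-4m}\|u\|_q .
$$

This proves (1).

**Summation.** For $p\ge q$, the Riesz–Thorin theorem and (1) give

$$
\|W_h\|_{p\to p}\lesssim h^{(n-2m)q/p-2m}.
\tag{10}
$$

Let $1\le p<n/(2m)$. If $p<n/(n-2m)$, take $q=p$, and the exponent is $n-4m>0$. Otherwise let $q$ increase to $n/(n-2m)$, and the exponent tends to $n/p-2m>0$. In both cases some admissible $q$ makes the exponent positive. Hence the sum of the norms (10) over dyadic $h\le h_0$ is finite. $\blacksquare$

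## 6. Two consequences

### The full wave operators

Assume that $H$ has no positive eigenvalues and that $\beta>n_\star+1$. Assume also that, for some small $\delta>0$ and some $\sigma>\frac{2n-4m}{n-1-\delta}+\delta$, the Fourier transform of $\langle x\rangle^\sigma V$ lies in $L^{(n-1-\delta)/(n-2m-\delta)}$.

Under these assumptions, the Born terms and, for large $k$, the high energy remainder are bounded on every $L^p$, $1\le p\le\infty$. This is due to Erdoğan and Green [EG], following Yajima's work for $m=1$; see the statement in [EGL1, §1]. It does not involve the behaviour of $H$ at zero.

Adding Theorem 1 shows that *the wave operators $W_\pm$ are bounded on $L^p$ for $1\le p<n/(2m)$*. This is [EGL1, Corollary 1.3], deduced from the same Born and high energy bounds as there.

### Vanishing moments

The same proof gives the cases $n>4m$, $k_0\le2m$ of [EGL2, Theorem 1.2], with $\beta>n$ in place of $\beta>n_\star+2$.

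**Corollary 5.** *In Theorem 1, let $1\le\ell\le2m$ be an integer. Suppose that $\int x^\alpha V\phi\,dx=0$ for all $|\alpha|<\ell$ and all $\phi\in\ker H$. Then $W_{low,k}$ is bounded on $L^p$ for $1\le p<n/(2m-\ell)$, where $n/0=\infty$.*

*Proof.* Each $\phi_j=-G_0V\phi_j$ is bounded. Since $\beta>n$, it follows that $|\phi_j|\lesssim G_0*\langle\cdot\rangle^{-\beta}\lesssim\langle x\rangle^{2m-n}$. Hence $\phi_j\in L^2$, $H\phi_j=0$ and $|x|^\ell V\phi_j\in L^1$.

By (A2) and (A3), the Taylor remainder

$$
e^{iy\cdot\xi}-\sum_{a=0}^{\ell-1}\frac{(iy\cdot\xi)^a}{a!}=\frac{(iy\cdot\xi)^\ell}{(\ell-1)!}\int_0^1(1-t)^{\ell-1}e^{ity\cdot\xi}\,dt
$$

has $A_h$ norm $O(h^\ell|y|^\ell)$. The moment conditions therefore give $\|P\Psi_0\|_{X_h}\lesssim h^\ell$, and (8) gives $\|\Psi\|_{X_h}\lesssim h^{\ell-2m}$. Both bounds in (1), and hence (10), improve by the factor $h^\ell$. The dyadic sum now converges whenever $n/p>2m-\ell$. $\square$
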